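\documentclass[12pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[hmargin=2.5cm,vmargin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\DeclareMathOperator{\sinc}{sinc}
\DeclareMathOperator{\artanh}{artanh}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\la}{\lambda}

\begin{document}
\title{A sharp estimate on the decay of the Laplace--Pólya integral}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $J_n(r)=\frac1\pi\int_{-\infty}^\infty\sinc^nt\,\cos(rt)\dd t$. We prove that $J_n(r+2)/J_n(r)\geq q^{\,n-3/5}$ for all integers $n\geq4$ and $-1\leq r\leq n-2$, where $q$ is the quotient of the geometric distribution on $\{0,\ldots,n-1\}$ with mean $(n-r-2)/2$. The constant $3/5$ is best possible. The bound is stronger than that of Ambrus and Gárgyán for every $r\geq0$, and it is positive whenever the ratio is. We also show that the ratio is $q^{\,n-1}(1+O(1/n))$, uniformly in $r$ and with explicit constants, and we confirm a conjecture of Ambrus and Gárgyán on the central values $J_n(0)$. The estimates carry over to Eulerian numbers.
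\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the \emph{Laplace--Pólya integral}
\[
J_n(r):=\frac1\pi\int_{-\infty}^\infty\sinc^nt\cdot\cos(rt)\dd t,
\]
where $n\geq2$ is an integer, $r$ is real, and $\sinc t=(\sin t)/t$. We determine how fast it decays along the integers, from the centre to the end of its support.

\subsection{A short account of earlier work}

The sum of $n$ independent uniform random variables on $[-1,1]$ has density $J_n/2$. Thus $J_n$ is even, positive on $(-n,n)$ and zero elsewhere. Laplace~\cite{Laplace} found that
\begin{equation}\label{eq:explicit}
J_n(r)=\frac1{2^{n-1}(n-1)!}\sum_{i=0}^n(-1)^i\binom ni(n-r-2i)_+^{n-1},
\end{equation}
where $a_+=\max\{a,0\}$. Pólya~\cite{Polya} connected the integral with geometry: $\sqrt nJ_n(r)$ is the volume of the section of the unit cube orthogonal to a main diagonal, at distance $|r|/(2\sqrt n)$ from the centre. For estimates, the most convenient tool is Thompson's recursion~\cite{Thompson},
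\begin{equation}\label{eq:rec}
J_{n+1}(r)=\frac{n+1+r}{2n}J_n(r+1)+\frac{n+1-r}{2n}J_n(r-1)\qquad(n\geq2).
\end{equation}

Most is known about the central values. They admit the expansion~\cite{MR}
\begin{equation}\label{eq:MR}
J_n(0)=\sqrt{\frac6{\pi n}}\Big(1-\frac3{20n}-\frac{13}{1120n^2}+O(n^{-3})\Big).
\end{equation}
Lesieur and Nicolas~\cite{LN} proved for even $n$ that
\begin{equation}\label{eq:LN}
\frac n{n+1}<\frac{J_{n+2}(0)}{J_n(0)}<\frac{n+1}{n+2}.
\end{equation}
Bartha, Fodor and González Merino~\cite{BFG} showed that $\sqrt nJ_n(0)$ increases for $n\geq3$, which raises the lower bound to $\sqrt{n/(n+2)}$. Pournin~\cite{Pournin} gave an explicit additive error term in the Gaussian approximation of $J_n$. As reported in~\cite{AG}, he used it to obtain the upper bound of \eqref{eq:LN}, and in fact a stronger one, for all $n\geq136$. Ambrus and Gárgyán~\cite{AG} conjectured that the upper bound of \eqref{eq:LN} holds for every $n\geq2$ and has a combinatorial proof.

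Away from the centre, the saddle point method gives asymptotic formulae; see \cite{Daniels,Jensen}, and \cite{GK} for Eulerian numbers. Inequalities valid for each $n$ were found by Ambrus and Gárgyán, and to our knowledge these are the best available.

\begin{theorem}[{\cite[Theorem 1.2]{AG}, \cite[Theorem 1.4]{AG0}}]\label{th:AG}
For integers $n\geq4$ and $-1\leq r\leq n-2$ one has $c_{n,r}\leq J_n(r+2)/J_n(r)\leq d_{n,r}$, where
\begin{align*}
c_{n,r}&=\frac{(n-r)^2(4n-7r-8)(4n+3r+6)}{(n+r+2)^2(4n+7r+6)(4n-3r)},\\
d_{n,r}&=\frac{(n-r)(n-r-2)(n-r+2)}{(n+r+2)(n+r)(n+r+4)}.
\end{align*}
\end{theorem}

The lower bound is trivial once $r\geq(4n-8)/7$. Moreover, the two bounds stay apart when $r$ is proportional to $n$. For instance, if $r/n\to1/2$, they tend to about $0.0163$ and $0.0370$.

\subsection{New results}

For $-1\leq r\leq n-2$, let $q_{n,r}$ be the solution $q\in[0,1]$ of
\begin{equation}\label{eq:q}
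\frac{q+2q^2+\cdots+(n-1)q^{n-1}}{1+q+\cdots+q^{n-1}}=\frac{n-r-2}2.
\end{equation}
It is unique, as the left side increases strictly from $0$ to $(n-1)/2$. Our main result is the following.

\begin{theorem}\label{th:main}
For all integers $n\geq4$ and $-1\leq r\leq n-2$,
\begin{equation}\label{eq:main}
\frac{J_n(r+2)}{J_n(r)}\geq q_{n,r}^{\,n-3/5},
\end{equation}
with equality exactly for $r=-1$ and $r=n-2$. The constant $3/5$ cannot be replaced by a larger one. Moreover, $q_{n,r}^{\,n-3/5}>c_{n,r}$ whenever $r\geq0$.
\end{theorem}

For $r=0$, the two sides of \eqref{eq:main} differ by $O(n^{-3})$, while the error of $c_{n,0}$ has order $n^{-2}$. The next theorem shows that $q_{n,r}$ is the right quantity in the whole range.

\begin{theorem}\label{th:uniform}
For all integers $n\geq4$ and $-1\leq r\leq n-2$,
\[
\Big(1-\frac{12}{n-2}\Big)q_{n,r}^{\,n-1}\leq\frac{J_n(r+2)}{J_n(r)}\leq\Big(1+\frac2{n-1}\Big)q_{n,r}^{\,n-1}.
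\]
The upper bound also holds for non-integer $r\in[-1,n-2]$.
\end{theorem}

We will see that $q_{n,r}\geq\frac{n-r-2}{n-r}$. Hence \eqref{eq:main} is exact up to a factor $1+O(1/(n-r))$, with an absolute implied constant. In the example $r/n\to1/2$, both sides tend to about $0.0275$.

Our method also settles the conjecture on the central values.

\begin{theorem}\label{th:central}
For every $n\geq2$,
\[
\frac{5(n-1)(n+2)}{5n^2+10n-9}<\frac{J_{n+2}(0)}{J_n(0)}<\frac{n+1}{n+2}.
\]
\end{theorem}

By \eqref{eq:MR}, this lower bound has error $O(n^{-3})$. It exceeds $\sqrt{n/(n+2)}$ for $n\geq7$.

The idea of propagating a bound on the ratio through \eqref{eq:rec} is taken from~\cite{AG0,AG}. The new ingredient is an exact relation between $q_{n,\cdot}$ and $q_{n+1,\cdot}$ (Lemma~\ref{lem:shift}), which reduces the inductive step to a differential inequality. We use this for $r$ beyond about $\sqrt{2n}$. Closer to the centre, we propagate a stronger, cubic estimate instead.

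Section~\ref{sec:prep} contains the preparations and Section~\ref{sec:lower} the proof of Theorem~\ref{th:main}. Theorems~\ref{th:uniform} and~\ref{th:central} are proved in Section~\ref{sec:two}. Section~\ref{sec:Euler} translates the results to Eulerian numbers.

\section{The recursion and the comparison function}\label{sec:prep}

Throughout, we write
\[
s=r+1,\qquad N=n+1,\qquad m=n^2-1,\qquad k=n-\tfrac35,\qquad R_n(s)=\frac{J_n(s+1)}{J_n(s-1)}.
\]
It is convenient to replace $R_n$ by
\[
\chi_n(x)=\frac{(N-x)-(N+x)R_n(x)}{(N-x)+(N+x)R_n(x)}=\tanh\Big(-\frac12\log R_n(x)-\artanh\frac xN\Big),\qquad0\leq x\leq n.
\]
Note that $\chi_n(0)=0$, that $\chi_n\leq1$, and that $\chi_n=1$ on $[n-1,n]$. By \eqref{eq:rec},
\begin{equation}\label{eq:chi}
1\pm\chi_n(x)=\frac{(N\mp x)J_n(x\mp1)}{nJ_{n+1}(x)}.
\end{equation}
Given $1\leq s\leq n-1$, put $W=n(n+2)-s^2$, so that $W\pm2s=(n\pm s)(n+2\mp s)>0$. Define
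\[
\Pi(\Gamma,\Gamma_-,\Gamma_+)=w_-(1-\Gamma_-)-w_+(1+\Gamma_+),\qquad\text{where } w_\pm=\tfrac12(W\pm2s)(1\mp\Gamma).
\]

\begin{lemma}\label{lem:step}
Let $1\leq s\leq n-1$ and $|\Gamma|\leq1$. If $\chi_n(s\pm1)\leq\Gamma_\pm$ and $\Pi(\Gamma,\Gamma_-,\Gamma_+)>0$, then $\chi_{n+1}(s)<\Gamma$. Likewise, if $\chi_n(s\pm1)\geq\Gamma_\pm$ and $\Pi(\Gamma,\Gamma_-,\Gamma_+)<0$, then $\chi_{n+1}(s)>\Gamma$.
\end{lemma}

\begin{proof}
From \eqref{eq:chi} we get
\[
R_{n+1}(s)=\frac{n-s}{n+s}\cdot\frac{1-\chi_n(s-1)}{1+\chi_n(s+1)}.
\]
This says that the strictly increasing function $\Gamma\mapsto\Pi(\Gamma,\chi_n(s-1),\chi_n(s+1))$ vanishes at $\chi_{n+1}(s)$. It remains to observe that $w_\pm\geq0$ for $|\Gamma|\leq1$.
\end{proof}

Next, we parametrise \eqref{eq:q}. For real $\nu>1$ and $\la>0$, let
\[
B_\nu(\la)=\nu\coth\nu\la-\coth\la,\qquad u=\coth\la.
\]
Up to scaling, $B_\nu$ is the classical Brillouin function. Since $B_n$ is the logarithmic derivative of $\sum_{j=0}^{n-1}e^{(n-1-2j)\la}$, it increases from $0$ to $n-1$. Denoting its inverse by $\la_n$, we have
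\[
q_{n,r}=e^{-2\la_n(s)}.
\]
If $s=B_n(\la)$, then $u\geq n-s$, which gives the estimate $q_{n,r}\geq\frac{n-r-2}{n-r}$ quoted above. From now on, a dot denotes differentiation with respect to $\la$.

\begin{lemma}\label{lem:cf}
Let $n\geq4$ and $x=B_n(\la)$. Define $X<1$ by $3xu=m(1-X)$, and let $X_0=\frac{3(n^2-4)}{5m^2}x^2$.
\begin{enumerate}
\item[(i)] We have $\dot B_n=\frac m3(1+2X)-x^2$ and $X_0\leq X\leq x^2/m$.
\item[(ii)] If $n\geq5$ and $X_0\leq\frac18$, then $X\geq X_1:=X_0+\frac47X_0^2$.
\item[(iii)] With $\varepsilon=\frac{n^2-k^2}{n^2-4}$, we have $B_k(\la)\leq\frac{(k^2-1)x}{m(1-\varepsilon X)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use the classical continued fraction of $B_\nu$. Put $x_1=B_\nu$ and $x_{j+1}=(\nu^2-j^2)/x_j-(2j+1)u$. Since $\dot u=1-u^2$, induction shows that for $j<\nu$,
\begin{equation}\label{eq:ric}
\dot x_j=\nu^2-j^2-x_j^2-2jux_j,\qquad x_j=\frac{\nu^2-j^2}{2j+1}\la+O(\la^3)\quad(\la\to0).
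\end{equation}
Here $x_j$ stays positive, because its derivative would be positive at a first zero. In the same way, $x_j-x_{j+1}$ stays positive for $j+1<\nu$.

Take $\nu=n$. Then $X=xx_2/m\leq x^2/m$, and the formula for $\dot B_n$ is \eqref{eq:ric}. The identity $x_2(5u+x_3)=n^2-4$ reads
\[
X_0=X\Big(1-X+\frac{3xx_3}{5m}\Big).
\]
As $x_3\leq x_2$, this yields $X_0\leq X$, and (i) follows.

For $n\geq5$, the positivity of $x_4$ gives $x_3\leq(n^2-4)/(7u)$. Hence
\[
X_0\leq X\Big(1-X+\frac{3X_0}{7(1-X)}\Big).
\]
The right side increases strictly for $X\in[0,\frac12]$. Write $e_0=\frac47X_0$. As $X_0\leq\frac18$, we have $(1+e_0)/(1-X_1)\leq\frac43$, so the value at $X=X_1$ is at most $X_0(1+e_0)(1-e_0)<X_0$. This proves (ii).

Finally, $y=x_2/(\nu^2-4)$ solves $\dot y=1-(\nu^2-4)y^2-4uy$ with $y(0)=0$, so it decreases in $\nu$. Therefore, with $x_2$ referring to $\nu=n$,
\[
\frac{k^2-1}{B_k}\geq3u+(1-\varepsilon)x_2=\frac mx(1-\varepsilon X).\qedhere
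\]
\end{proof}

For $x=B_n(\la)$, define
\[
\omega=n\la-\artanh\frac xN,\qquad h=\tanh\omega,\qquad\psi_n(x)=\tanh\big(\omega-\tfrac35\la\big).
\]
Extend $\psi_n$ continuously by $\psi_n(0)=0$ and $\psi_n=1$ on $[n-1,n]$. Then \eqref{eq:main} is equivalent to $\chi_n(s)\leq\psi_n(s)$. Lemma~\ref{lem:cf}(i) gives $\dot B_n\leq(m-x^2)/3$, so
\begin{equation}\label{eq:Omega}
\Omega:=\dot\omega=n-\mu,\qquad\text{where }\ 0<\mu:=\frac{N\dot B_n}{N^2-x^2}\leq\frac{n-1}3.
\end{equation}
In particular, $0<h<1$, and $\psi_n$ is increasing.

\begin{lemma}\label{lem:shift}
If $x=B_n(\la)$ and $s=B_{n+1}(\la)$, then
\[
s=x+h\qquad\text{and}\qquad\artanh\frac sn=\la+\artanh\frac xN.
\]
\end{lemma}

\begin{proof}
Since $n\coth n\la=x+u$, the addition formulae give
\[
h=\frac{Nn-x^2-xu}{Nu+x},\qquad s=\frac{n(N+xu)}{Nu+x}.
\]
Both identities follow.
\end{proof}

\section{The sharp lower bound}\label{sec:lower}

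\subsection{The inductive step away from the centre}

For $z>0$, let
\[
p(z)=z\coth z-1,\qquad f(z)=\frac{z^2}{\sinh^2z},\qquad\sigma=\frac p{1-f},\qquad\varrho=\frac1\sigma.
\]
Direct calculation shows that
\begin{equation}\label{eq:pf}
zp'=(1+\varrho)p,\qquad zf'=-2pf,\qquad z^2=p(p+2+\varrho).
\end{equation}

\begin{lemma}\label{lem:sigma}
The function $\sigma$ increases from $1$, and $\sigma\geq1+0.4p+0.09p^2$ whenever $p\leq\frac52$.
\end{lemma}

\begin{proof}
We have $\sigma=\sum_{j\geq2}(j-1)a_jz^{2j}\big/\sum_{j\geq2}a_jz^{2j}$ with $a_j=4^j/(2j)!$, which gives the first claim. As a function of $p$, it satisfies $\sigma=1+\frac25p+\frac{16}{175}p^2+O(p^3)$, and by \eqref{eq:pf},
\[
\sigma(\sigma+1)-2\sigma^2(\sigma-p)-p(\sigma+1)\frac{\mathrm d\sigma}{\mathrm dp}=0.
\]
If we insert $1+0.4p+0.09p^2$ for $\sigma$, the left side becomes
\[
0.01p^2+0.084p^3+0.0009p^4-0.00324p^5-0.001458p^6,
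\]
which is positive on $(0,\frac52]$. Thus $\sigma$ starts above the quadratic, and it would have the larger derivative at a first point of contact. So there is no such point.
\end{proof}

As $0<\varrho<1$, it follows from \eqref{eq:pf} that $p/z$ increases and $p/z^2$ decreases. We also note that $p\leq z^2/3$, $p\leq z\leq p+1$ and $p\leq\sigma$.

For $0<a<b$, put
\[
\Lambda(a,b)=2+2p(a)-2f(b)\frac{p(b)-p(a)}{f(a)-f(b)},\qquad\delta=\log\frac{f(a)}{f(b)}=2\int_a^b\frac{p(z)}z\dd z.
\]
The monotonicity of $\sigma$ and \eqref{eq:pf} give
\begin{equation}\label{eq:dp}
\sigma(b)\big(f(a)-f(b)\big)\leq p(b)-p(a)\leq\tfrac12\big(1+\varrho(a)\big)\delta.
\end{equation}
Using $e^\delta-1\geq\delta+\delta^2/2$ and $f\sigma=\sigma-p$, we deduce that
\begin{equation}\label{eq:Lambda}
0<2+2p(a)-\frac{1+\varrho(a)}{1+\delta/2}\leq\Lambda(a,b)\leq2p(a)+2\big(1+p(b)-\sigma(b)\big).
\end{equation}
These quantities enter as follows. We have $\la^2\dot B_n=f(\la)-f(n\la)$, and by Lemma~\ref{lem:shift},
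\begin{equation}\label{eq:h}
\la h=p(N\la)-p(n\la),\qquad\la^2\dot h=f(n\la)-f(N\la).
\end{equation}
Differentiating once more,
\[
\Lambda_B:=-\la\ddot B_n/\dot B_n=\Lambda(\la,n\la),\qquad\Lambda_h:=-\la\ddot h/\dot h=\Lambda(n\la,N\la).
\]
In particular, $B_n$ is concave, so $\la_n$ is convex.

\begin{lemma}\label{lem:kappa}
If $n\geq10$, $\sqrt{2n}\leq x<n-1$ and $\la=\la_n(x)$, then
\[
-\frac{\psi_n''(x)}{\psi_n'(x)}\geq\kappa(x):=1.2\la+0.36\la^2.
\]
\end{lemma}

\begin{proof}
In this proof $p,f,\sigma,\varrho$ without an argument are evaluated at $n\la$, and $\psi=\psi_n(x)$. By Lemma~\ref{lem:cf}(i), $X\geq X_0\geq1/n$. Hence
\begin{equation}\label{eq:pmin}
p\geq\la x\geq\frac xu=\frac{3x^2}{m(1-X)}\geq\frac6{n-1}.
\end{equation}
Let $\bar\Omega=\Omega-0.6$. Logarithmic differentiation of $\psi_n'=(1-\psi^2)\bar\Omega/\dot B_n$ and of $\dot h=(1-h^2)\Omega$ gives
\[
-\la\dot B_n\frac{\psi_n''}{\psi_n'}=\Lambda_h-\Lambda_B-E-\frac{0.6\la\dot\Omega}{\Omega\bar\Omega},\qquad\text{where }E=1.2\la h+2\la\bar\Omega(h-\psi).
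\]
By \eqref{eq:Omega}, we have $\la\dot\Omega=-\la\dot\mu\leq\mu\Lambda_B$ and $0.6\mu/(\Omega\bar\Omega)\leq0.45/n$. Also, $\la^2\dot B_n\leq1-f=p\varrho$. Thus it suffices to prove that
\begin{equation}\label{eq:goal}
\Lambda_h-\Big(1+\frac{0.45}n\Big)\Lambda_B-E\geq(1.2+0.36\la)p\varrho.
\end{equation}

\emph{Case 1: $p\geq\frac52$.} By \eqref{eq:Lambda} and $\sigma\geq p$, we have $\Lambda_h\geq2p+0.6$ and $\Lambda_B\leq2+2\la$. The concavity of $\tanh$ gives $h-\psi\leq0.6\la/\omega\leq0.9/n$, so $E\leq3\la$. As $p\varrho\leq1$, \eqref{eq:goal} follows from $2p+0.6\geq3.29+5.45\la$. This holds because $\la\leq(p+1)/10$.

\emph{Case 2: $p\leq\frac52$.} For $(a,b)=(n\la,N\la)$, the monotonicity of $p(z)/z$ and $p(z)/z^2$ shows that $\frac{2p}n\leq\delta\leq\frac{2p}n(1+\frac1{2n})$. Moreover, $\sigma\geq1+0.4p$ and $3p(\la)\leq\la^2\leq p(p+3)/n^2$. So \eqref{eq:Lambda} yields
\begin{gather*}
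\Lambda_h\geq2p+1-\varrho+(1+\varrho)\frac pn\Big(1-\frac pn\Big),\\
\Big(1+\frac{0.45}n\Big)\Lambda_B\leq2(1+p-\sigma)+\frac pn\Big(0.54+\frac{0.7(p+3)}n\Big),
\end{gather*}
and we also have $\la\varrho\leq\sqrt{3p}/n$.

To estimate $E$, note that \eqref{eq:dp} and \eqref{eq:h} give $\la h\leq(1+\varrho)\frac pn(1+\frac1{2n})\leq0.21p$ and $\la^2\dot h\leq f\delta$. With $T=\tanh0.6\la\leq0.6\la$, we have $h-\psi=T(1-h^2)/(1-Th)$. Since $\bar\Omega/\Omega\leq1-0.6/n$,
\[
2\la\bar\Omega(h-\psi)=\frac{\bar\Omega}\Omega\cdot\frac{2\la T\dot h}{1-Th}\leq\frac pn\cdot\frac{2.4f}{1-0.126p}\leq\frac pn\cdot\frac{2.4}{1+0.87p+0.14p^2}.
\]
The last step uses $1/f\geq1+p+0.4p^2$, which follows from the Taylor series of $\sinh^2z$ and $z^2\geq3p(z)$.

We now collect these estimates, using $\varrho\leq1$ in the error terms. The left side of \eqref{eq:goal} minus the right side is at least $H-\frac pnF$, where
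\begin{gather*}
H=2\sigma-1-\frac{1+1.2p}\sigma,\\
F=0.94+\frac{3.3+2.7p}n+0.36\sqrt{3p}+\frac{2.4}{1+0.87p+0.14p^2}.
\end{gather*}
By Lemma~\ref{lem:sigma},
\[
H\geq p^2\cdot\frac{0.59+0.144p+0.0162p^2}{1+0.4p+0.09p^2}\geq p^2(0.59-0.093p).
\]
By \eqref{eq:pmin} and $n\geq10$, we have $np\geq\max\{6+p,10p\}$ and $(3.3+2.7p)/n\leq0.82p$. Also, $0.36\sqrt{3p}\leq0.18+0.55p$. It remains to show that
\[
\max\{6+p,10p\}\,(0.59-0.093p)\geq1.12+1.37p+\frac{2.4}{1+0.87p+0.14p^2}.
\]
The right side is convex, and the left side is concave on $[0,\frac23]$ and on $[\frac23,\frac52]$. At $p=0,\frac23,\frac52$, the left side equals $3.54$, $3.52$, $8.9375$, while the right side is at most $3.52$, $3.50$, $5.14$.
\end{proof}

\begin{proposition}\label{prop:outer}
Let $n\geq10$ and $\sqrt{2n}+1\leq s\leq n-1$. If $\chi_n(s\pm1)\leq\psi_n(s\pm1)$, then $\chi_{n+1}(s)<\psi_{n+1}(s)$.
\end{proposition}

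\begin{proof}
Let $\la=\la_{n+1}(s)$, $x=B_n(\la)=s-h$ and $\psi=\psi_n(x)$. We apply Lemma~\ref{lem:step} with $\Gamma=\psi_{n+1}(s)$ and $\Gamma_\pm=\psi_n(s\pm1)$. By Lemma~\ref{lem:shift},
\[
\frac{w_-}{w_+}=\frac{n-s}{n+s}e^{2(k+1)\la}=\frac{1+\psi}{1-\psi}.
\]
So we need $(1+\psi)(\psi-\Gamma_-)>(1-\psi)(\Gamma_+-\psi)$. Let $S_-$ and $S_+$ be the slopes of the chords of $\psi_n$ over $[s-1,x]$ and $[x,s+1]$. These intervals have lengths $1-h$ and $1+h$, so the required inequality is
\begin{equation}\label{eq:slopes}
S_+<e^{-1.2\la}S_-.
\end{equation}

For $\tau\in[0,1]$, put $t_\pm=x\pm\tau(1\pm h)$. The interval $[t_-,t_+]$ has length $2\tau$, and its midpoint is at least $x$. The function $\kappa$ is convex and increasing, so Lemma~\ref{lem:kappa} gives
\[
\psi_n'(t_+)\leq e^{-2a\tau}\psi_n'(t_-),\qquad\text{where }a=\kappa(x).
\]
(For $t_+>n-1$, the left side is zero.) Since $\psi_n'(t_-)$ increases with $\tau$, Chebyshev's integral inequality yields
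\[
S_+=\int_0^1\psi_n'(t_+)\dd\tau\leq S_-\int_0^1e^{-2a\tau}\dd\tau=S_-e^{-a}\frac{\sinh a}a<S_-e^{-a+a^2/6}.
\]
Finally, $\coth\la\geq N-s\geq2$, so $\la<0.55$. Then $a^2/6=0.24\la^2(1+0.3\la)^2\leq0.36\la^2$, and \eqref{eq:slopes} follows.
\end{proof}

\subsection{A cubic estimate}

Let
\[
P_n(x)=\alpha x-\gamma x^3,\qquad\alpha=\frac{2n-0.8}m,\qquad\gamma=\frac{1.2}{m(n+1.5)},\qquad M=n+0.4.
\]

\begin{proposition}\label{prop:cubic}
For integers $n\geq10$ and $0\leq x\leq0.87M$,
\[
\chi_n(x)\leq C_n(x):=P_n(x)+\frac14\Big(\frac xM-0.65\Big)_+.
\]
\end{proposition}

The second summand makes the bound trivial at the right end of the range, which allows the induction to close.

\begin{table}[ht]
\[
\begin{array}{c|cccccccc}
x&1&2&3&4&5&6&7&8\\\hline
P_{10}(x)&0.1929&0.3794&0.5534&0.7083&0.8379&0.9360&0.9960&1.0119\\
\chi_{10}(x)&0.1920&0.3777&0.5507&0.7045&0.8321&0.9266&0.9822&0.9994\\
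Q_{10}(x)&0.1908&0.3749&0.5455&0.6958&0.8193&0.9091&0.9585&0.9607
\end{array}
\]
\caption{Values of $\chi_{10}$, obtained from \eqref{eq:explicit}, and of two cubic bounds. The polynomial $Q_n$ is defined in Section~\ref{sec:two}.}\label{tab:ten}
\end{table}

\begin{proof}
Since $\alpha\geq2/M$ and $\gamma\leq1.2/M^3$, we have $P_n(x)\geq S(x/M)$ with $S(y)=2y-1.2y^3$. The concave function $S(y)+\frac14(y-0.65)$ exceeds $1$ at $y=0.7$ and at $y=0.87$. So the claim is trivial for $x\geq0.7M$, and Table~\ref{tab:ten} settles $n=10$.

Assume the claim for $n$, and let $1\leq s\leq0.7(M+1)$. Then $s+1\leq0.87M$ and $s\leq n-2$. We apply Lemma~\ref{lem:step} with $\Gamma_\pm=C_n(s\pm1)$ and $\Gamma=C_{n+1}(s)\geq0$, where we may assume that $\Gamma<1$. Write $t=s^2$.

\emph{The cubic part.} Expanding, we find that
\[
\Pi_0:=\Pi\big(P_{n+1}(s),P_n(s-1),P_n(s+1)\big)=\frac{0.06\,s\,U(t)}{mn(n+2)(n+1.5)(n+2.5)},
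\]
where $U(t)=U_0-U_1t+U_2t^2-24t^3$ and
\begin{gather*}
U_0=n(n+2)(2n+5)(7n+26),\qquad U_1=16n^3+165n^2+433n+285,\\
U_2=12n^2+104n+174.
\end{gather*}
We claim that $\Pi_0>0$. For $t\leq n^2/4$, we have $U(t)\geq U_0-U_1t+(U_2-6n^2)t^2$. This is positive, since
\begin{multline*}
4U_0(U_2-6n^2)-U_1^2=80n^6+3304n^5+23799n^4+60734n^3\\+38205n^2-65850n-81225>0.
\end{multline*}
For larger $t$, write $U(t)=U_0+tY(t)$ with the concave function $Y(t)=-U_1+U_2t-24t^2$. It suffices to note that for $n\geq10$,
\begin{gather*}
Y(n^2/4)=1.5n^4+10n^3-121.5n^2-433n-285>0,\\
Y\big(0.49(M+1)^2\big)\geq0.49(M+1)^2(71n+150)-U_1>0.
\end{gather*}

Let $d=s+1-0.65M$. We need a better estimate when $0<d<2$, that is, when $s$ lies between $s_1=0.65n-0.74$ and $s_2=0.65n+1.26$. There $U_0/t\geq33n^2$, and
\begin{gather*}
Y(s_1^2)\geq0.78n^4+35n^3-219n^2-519n-197,\\
Y(s_2^2)\geq0.78n^4+14n^3-108n-70.
\end{gather*}
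Hence $U(t)\geq tn^3(0.78n+11)$. The denominator of $\Pi_0$ is at most $N^6$, and $s_1^3n^3/N^6\geq0.107$. Therefore
\begin{equation}\label{eq:Pi0}
\Pi_0\geq0.005n+0.07\qquad\text{if }0<d<2.
\end{equation}

\emph{The correction.} Let $w=n(n+2)$. The slope of $\Pi(\cdot,P_n(s-1),P_n(s+1))$ is
\[
W+\alpha(w+t)-\gamma(w+5t+3tw-t^2).
\]
Since $3\gamma w\leq2\alpha$ and $t\leq0.54w$, this is at least $W$, and $W\geq W-2s\Gamma=w_++w_-$. It follows that $\Pi(\Gamma,\Gamma_-,\Gamma_+)\geq\Pi_0-L$, where
\[
L=\frac{w_+\cdot(d)_++w_-\cdot(d-2)_+}{4M}-\frac{(w_++w_-)(d-1.65)_+}{4(M+1)}.
\]
We must show that $L<\Pi_0$. If $d\leq0$, then $L=0$.

If $d\geq1.65$, then $\Gamma\geq S(0.65)>0.9704$. As $W+2s\leq2(W-2s)$, this gives $w_+\leq0.04w_-$. For $d\geq2$ we conclude, using $d\leq0.05M+1.7$, that
\[
L\leq\frac{w_++w_-}4\Big(\frac{d-1.9}M-\frac{d-1.65}{M+1}\Big)\leq0.
\]

Now let $0<d<2$, and put $d_0=\min\{d,1.65\}$ and $y=(1.65-d_0)/(M+1)$. Then $L\leq w_+d_0/(4M)$, and
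\[
1-\Gamma\leq1-S(0.65-y)\leq0.0296+0.479y+2.34y^2.
\]
Maximising each term separately in $d_0$ gives $d_0(1-\Gamma)\leq0.049+0.47/(M+1)$. Moreover, $W+2s=N^2-(s-1)^2\leq0.5775M^2+3.8M$. Thus
\[
L\leq\frac{0.5775M+3.8}8\Big(0.049+\frac{0.47}{M+1}\Big)\leq0.0036n+0.079,
\]
which is less than $\Pi_0$ by \eqref{eq:Pi0}.
\end{proof}

\begin{proposition}\label{prop:inner}
If $n\geq11$ and $s\geq1$ are integers with $(s-1)^2<2(n-1)$, then $\chi_n(s)<\psi_n(s)$.
\end{proposition}

\begin{proof}
One of the following holds:
\begin{equation}\label{eq:cases}
s\leq5,\ n\geq11;\qquad s=6,\ n\geq14;\qquad s\geq7,\ n\geq20,\ s^2\leq2.73n.
\end{equation}
In each case $z:=s^2/m\leq5/24$. So Proposition~\ref{prop:cubic} gives $\chi_n(s)\leq P_n(s)$, and it suffices to prove that $P_n(s)<\psi_n(s)$. With $\la=\la_n(s)$, this means that
\[
\frac{N+sP_n(s)}{NP_n(s)+s}>\coth k\la=\frac{u+B_k(\la)}k.
\]
Multiply by $3ks/m$ and apply Lemma~\ref{lem:cf}(iii). With $v=\frac{n-1}{n+1}$ and $g=\frac{0.4m}{k(n+1.5)}\leq0.4$, it is enough to show that
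\[
\frac{3kz}N+\frac{1-vz}{1-gz}>1-X+\frac{3(k^2-1)z}{m(1-\varepsilon X)}.
\]
The right side decreases in $X$, and $X_0=0.6z(n^2-4)/m\leq\frac18$. So we may replace $X$ by $X_1$. After rearranging, the inequality becomes
\begin{equation}\label{eq:Delta}
\Delta>\frac{(v-g)gz}{1-gz}+\frac{3(k^2-1)}m\cdot\frac{\varepsilon X_1}{1-\varepsilon X_1}-\frac{4X_0^2}{7z},
\end{equation}
where
\[
\Delta=\frac{3k}N-v+g+\frac{0.6(n^2-4)-3(k^2-1)}m=g-\frac{0.4n^2-0.8n-0.32}m\geq\frac{0.44n}m.
\]
The last step amounts to $m^2\geq(n^2-0.9n-0.8)(n^2+0.9n-0.9)$.

We estimate the right side of \eqref{eq:Delta} term by term. Since $(v-g)g\leq v^2/4\leq0.25-0.84/n$ and $gz\leq\frac1{12}$, the first term is at most $(0.273-0.91/n)z$. Since $\varepsilon X_1\leq\frac{15}{14}\cdot0.72z/n$ and $(k^2-1)/m\leq1-1.16/n$, the second is at most $(2.35/n-2.7/n^2)z$. Finally, $4X_0^2/(7z)\geq0.195z$. Thus \eqref{eq:Delta} follows from
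\[
s^2\Big(0.078+\frac{1.44}n-\frac{2.7}{n^2}\Big)<0.44n.
\]
The bracket decreases in $n$. In the three cases of \eqref{eq:cases}, the left side is therefore at most $4.67$, $6.02$ and $0.41n$, respectively, as required.
\end{proof}

\subsection{Completing the argument}

\begin{table}[ht]
\[
\begin{array}{c|cccccccc}
n\backslash r&0&1&2&3&4&5&6&7\\\hline
4&0.696&0.902\\
5&0.693&0.764&0.943\\
6&0.666&0.719&0.825&0.969\\
7&0.656&0.689&0.756&0.875&0.985\\
8&0.647&0.672&0.718&0.796&0.913&0.993\\
9&0.640&0.660&0.694&0.751&0.835&0.942&0.997\\
10&0.636&0.651&0.678&0.719&0.783&0.869&0.962&0.999
\end{array}
\]
\caption{The number $\beta$ with $J_n(r+2)/J_n(r)=q_{n,r}^{\,n-\beta}$, calculated from \eqref{eq:explicit} and \eqref{eq:q} to within $0.001$.}\label{tab:beta}
\end{table}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Both sides of \eqref{eq:main} equal $1$ for $r=-1$ and $0$ for $r=n-2$. For the other values of $r$ we prove strict inequality by induction on $n$. Table~\ref{tab:beta} covers $n\leq10$. Suppose that \eqref{eq:main} holds for some $n\geq10$, so that $\chi_n\leq\psi_n$ on $\{0,\ldots,n\}$, and let $1\leq s\leq n-1$. If $(s-1)^2\geq2n$, then $\chi_{n+1}(s)<\psi_{n+1}(s)$ by Proposition~\ref{prop:outer}. Otherwise the same follows from Proposition~\ref{prop:inner}, applied to $n+1$.

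\emph{Optimality.} By \eqref{eq:rec} and \eqref{eq:chi},
\begin{equation}\label{eq:centre}
\frac{J_{n+2}(0)}{J_n(0)}=\frac{(n+2)\big(n+(n+2)R_n(1)\big)}{2nN}=\frac{n+2}{N\big(1+\chi_n(1)\big)}.
\end{equation}
According to \eqref{eq:MR}, the left side is $1-\frac1n+\frac9{5n^2}+O(n^{-3})$. Lemma~\ref{lem:cf}(i) gives $\la_n(1)=3/n^2+O(n^{-4})$. Hence, for any fixed $\beta$,
\[
R_n(1)=1-\frac6n+\frac{18+6\cdot\frac35}{n^2}+O(n^{-3}),\qquad q_{n,0}^{\,n-\beta}=1-\frac6n+\frac{18+6\beta}{n^2}+O(n^{-3}).
\]
So every $\beta>3/5$ fails for $r=0$ and large $n$.

\emph{Comparison with $c_{n,r}$.} Let $b_1=\frac7{4n-1}$ and $b_2=\frac3{4n+3}<\frac1N$. If $b_1s\geq1$, then $c_{n,r}\leq0$, with strict inequality for $r=n-2$, and the claim is clear. For $b_1s<1$ we have $c_{n,r}=e^{-2G(s)}$, where
\[
G(x)=2\artanh(x/N)+\artanh b_1x-\artanh b_2x.
\]
It suffices to prove that $G'>k\la_n'$ on $(0,1/b_1)$. Put $b_0=\frac2N-b_2$. Then $b_0\leq\frac5{4n}$ and $b_1\geq\frac7{4n}$. Moreover,
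\[
b_0+b_1>\frac{3k}m,\qquad\frac7{12}b_1^2+\frac5{12N^2}>\frac{2.2}{n^2}>a:=\frac{9(n^2+1)}{5m^2}.
\]
Indeed, the first inequality reduces to $64n^2-73n-117>0$, the second follows from $n^2b_1^2\geq\frac{49}{16}(1+\frac1{2n})$ and $n^2/N^2\geq1-\frac2n$, and $n^2a\leq2.176$. Jensen's inequality and Lemma~\ref{lem:cf}(i) now give
\[
G'(x)\geq\frac{b_0}{1-x^2/N^2}+\frac{b_1}{1-b_1^2x^2}>\frac{3k}{m(1-ax^2)}=\frac k{\frac m3(1+2X_0)-x^2}\geq k\la_n'(x).\qedhere
\]
\end{proof}

\section{Two-sided estimates}\label{sec:two}

The values of $J_n$ are proportional to the volumes of parallel sections of a cube. By Brunn's theorem, $J_n^{1/(n-1)}$ is therefore concave on $[-n,n]$. The upper bound below comes from comparing the cube with a cone, a standard device in convex geometry; see e.g.~\cite{Fradelizi}.

\begin{proof}[Proof of Theorem~\ref{th:uniform}]
We may assume that $0<s<n-1$. Let $\la=\la_n(s)$, $q=e^{-2\la}$ and $\nu=n-1$.

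\emph{Upper bound.} Condition $N$ independent uniform variables on $[-1,1]$ to have sum $s$. Each of them then has density $\varphi(y)=J_n(s-y)/(2J_{n+1}(s))$ on $[-1,1]$, and mean $s/N$ by symmetry. We have $R_n(s)=\varphi(-1)/\varphi(1)$, and \eqref{eq:rec} says that
\[
(N+s)\varphi(-1)+(N-s)\varphi(1)=n.
\]
Let $\varphi_0$ be the density on $[-1,1]$ proportional to $(u+y)^\nu$, and let $Z=\sinh n\la/\sinh\la\geq n$. Integration shows that $\varphi_0$ also has mean $B_n(\la)/N=s/N$, and that
\[
\varphi_0(\pm1)=\frac{ne^{\pm\nu\la}}{2Z},\qquad(N+s)\varphi_0(-1)+(N-s)\varphi_0(1)=n+\frac{n^2}{Z^2}.
\]
The function $\varphi^{1/\nu}-\varphi_0^{1/\nu}$ is concave, so $\{\varphi>\varphi_0\}$ is an interval. If it contained $1$ or $-1$, and $y_0$ were its other endpoint, then $\int_{-1}^1(y-y_0)(\varphi-\varphi_0)\dd y$ could not vanish. Hence $\varphi(\pm1)\leq\varphi_0(\pm1)$.

With $D=(N-s)\varphi_0(1)$, it follows that $(N-s)\varphi(1)\geq D-n^2/Z^2$. By \eqref{eq:Omega}, $\nu\la\geq\artanh(s/N)$, so $2D\geq n+n^2/Z^2$. Consequently,
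\[
R_n(s)\leq\frac D{D-n^2/Z^2}\,q^\nu\leq\frac{Z^2+n}{Z^2-n}\,q^\nu\leq\frac{n+1}{n-1}\,q^\nu.
\]

\emph{Lower bound.} We may assume that $n\geq15$. Define $\tilde u$ by $R_n(s)^{1/\nu}=\frac{\tilde u-1}{\tilde u+1}$, and note that $q=\frac{u-1}{u+1}$. Bound $J_n^{1/\nu}$ by its tangent at $s+1$, and use $2J_n'(x)=J_\nu(x+1)-J_\nu(x-1)$ together with \eqref{eq:rec}. This gives
\[
\tilde u\geq1-\frac{\nu J_n(s+1)}{J_n'(s+1)}=n\,\frac{1+R_\nu(s+1)}{1-R_\nu(s+1)}-s.
\]
Let $V(x)=\nu\coth(\nu\la_\nu(x))$ for $0<x<\nu-1$, and $V(x)=\nu$ for $x\geq\nu-1$. Theorem~\ref{th:main}, applied to $J_\nu$, yields
\[
\tilde u\geq\tfrac n\nu V(s+1)-s\geq V(s+1)+1-s.
\]
On the other hand, $x=B_\nu(\la)$ lies in $(s-1,s)$ by Lemma~\ref{lem:shift}, so $u=V(x)-x\leq V(x)+1-s$.

With $Z_\nu=\sinh\nu\la/\sinh\la$, we have $-V'(x)=\nu^2/(Z_\nu^2-\nu^2)$, and this decreases in $x$. Also, $Z_\nu^2$ is a polynomial in $\sinh^2\la$ with nonnegative coefficients, whose first terms are $\nu^2+\frac13\nu^2(\nu^2-1)\sinh^2\la$. Therefore
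\[
u-\tilde u\leq V(x)-V(s+1)\leq\frac{2\nu^2}{Z_\nu^2-\nu^2}\leq\frac{6(u^2-1)}{n(n-2)}.
\]
Theorem~\ref{th:main} also gives $\tilde u\geq\coth(n\la/\nu)\geq\nu u/n$. Thus
\[
\frac{R_n(s)^{1/\nu}}q=1-\frac{2(u-\tilde u)}{(\tilde u+1)(u-1)}\geq1-\frac{12}{\nu(n-2)},
\]
and Bernoulli's inequality completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:central}]
By \eqref{eq:centre}, the statement is equivalent to
\begin{equation}\label{eq:chi1}
\frac{2n+3}{N^2}<\chi_n(1)<\frac{2n-0.8}m.
\end{equation}
For $n=2,\ldots,9$, the values of $\chi_n(1)$ are, to four decimals,
\[
1,\quad0.5652,\quad0.4545,\quad0.3674,\quad0.3113,\quad0.2693,\quad0.2375,\quad0.2123,
\]
and these satisfy \eqref{eq:chi1}. For $n\geq10$, the upper bound follows from Proposition~\ref{prop:cubic}. For the lower bound, we show by induction that for integers $n\geq10$ and $0\leq x\leq n$,
\[
\chi_n(x)\geq Q_n(x):=\frac xm\Big(2n-1-\frac{4x^2}{3(n+2)}\Big).
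\]
This suffices, as $Q_n(1)>(2n+3)/N^2$.

On $[0,n]$ we have $Q_n\geq0$ and $Q_n^2\leq(2n-1)^3(n+2)/(9m^2)<1$. So the claim is trivial for $x\geq n-1$, and Table~\ref{tab:ten} gives the base case. For $1\leq s\leq n-1$ and $t=s^2$, expansion gives
\[
\Pi\big(Q_{n+1}(s),Q_n(s-1),Q_n(s+1)\big)=-\frac{2s\big(3n(n+2)(n+3)(n-8)+tK(t)\big)}{9mn(n+2)^2(n+3)},
\]
where
\[
K(t)=8t^2-(6n^2+30n+58)t+3n^4+9n^3+34n^2+146n+90.
\]
For $n\geq10$ we have $(6n^2+30n+58)^2<96n^4$, so $K$ has negative discriminant. Hence $\Pi<0$, and Lemma~\ref{lem:step} applies.
\end{proof}

\section{Application to Eulerian numbers}\label{sec:Euler}

Let $A(d,l)$ be the number of permutations of $\{1,\ldots,d\}$ with $l-1$ ascents. Then $A(d,l)=d!\,J_{d+1}(2l-d-1)$; see \cite[Section 4]{AG}. Taking $n=d+1$ and $r=d-1-2l$ in Theorems~\ref{th:main} and~\ref{th:uniform}, we obtain the following estimate for consecutive Eulerian numbers.

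\begin{corollary}
Let $d\geq3$ and $1\leq l\leq d/2$ be integers, and let $q\in(0,1]$ be the root of $\sum_{j=0}^d(l-j)q^j=0$. Then
\[
\max\Big\{q^{2/5},\,1-\frac{12}{d-1}\Big\}\,q^d\leq\frac{A(d,l)}{A(d,l+1)}\leq\Big(1+\frac2d\Big)q^d.
\]
\end{corollary}

Since $A(d,l)=A(d,d+1-l)$, this determines every ratio of neighbouring entries in the $d$th row of the Eulerian triangle up to a factor $1+O(1/d)$.

Two questions remain open. All entries of Table~\ref{tab:beta} are below $1$, which suggests that the factor $1+\frac2{n-1}$ in Theorem~\ref{th:uniform}, and with it the factor $1+\frac2d$ above, can be omitted. We have not proved this. Nor do we know whether \eqref{eq:main} holds for non-integer $r$.

\end{document}
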